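\documentclass[10pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oi}{{\Omega_-}}
\newcommand{\Oe}{{\Omega_+}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\supp}{\operatorname{supp}}

\title{High-frequency bounds for the Helmholtz equation\\
under parabolic trapping: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandler-Wilde, Spence, Gibbs, and Smyshlyaev proved that the Dirichlet cut-off resolvent grows at most linearly in the wavenumber outside a class of Lipschitz obstacles that includes two parallel squares or cubes. They also obtained better bounds away from the trapping region. We give a short proof of their theorem, with the same hypotheses and all of its conclusions.

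The main step is to replace their vector field $Z$ by $Z/\sqrt{L^2+|Z|^2}$, with $L$ a large constant. The Morawetz integrand of the new field dominates, pointwise, every term to be estimated, so no Poincar\'e inequality is needed. Since the field is bounded, the contribution from infinity is controlled by the radiated flux. We derive the Morawetz inequality by transporting the solution along a flow, which requires no regularity of the solution beyond $H^1$.
\end{abstract}

\section{Introduction}

\subsection{Context, and informal discussion of the main result}

Let $R(k)$ be the outgoing resolvent of the Dirichlet Laplacian in the exterior $\Oe$ of a bounded obstacle, and let $\chi_1,\chi_2$ be smooth and compactly supported. The size of $\chi_1R(k)\chi_2$ on $L^2(\Oe)$ for large $k$ reflects how strongly the obstacle traps rays. Its norm is $O(k^{-1})$ for star-shaped obstacles \cite{Mo75,CM08}, is $O(k^{-1}\log k)$ for two smooth convex obstacles of positive curvature \cite{Bu04}, and grows at most exponentially for every smooth obstacle \cite{Bu98}.

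Two flat parallel faces trap a whole family of rays. For this \emph{parabolic} trapping, Chandler-Wilde, Spence, Gibbs, and Smyshlyaev proved the following.

\begin{theorem}[{\cite[Theorem 1.1]{CSGS}}]\label{thm:intro}
For every obstacle satisfying Definition \ref{def:obs} below and every $k_0>0$, there is a $C>0$ such that
\[
\|\chi_1R(k)\chi_2\|_{L^2(\Oe)\to L^2(\Oe)}\le Ck\qquad\text{for all }k\ge k_0 .
\]
\end{theorem}

\paragraph{Summary of the proof and its novelty.}
We prove the full weighted version of this result, \cite[Theorem 1.10]{CSGS}, stated below as Theorem \ref{thm:main}. Its hypothesis is that a particular vector field $Z$ does not point into the obstacle. Like the original proof, ours is a vector-field argument, but it uses the field
\[
Y:=\frac{Z}{\sqrt{L^2+|Z|^2}},
\]
which satisfies the same sign condition. The proof then consists of one integral inequality, one pointwise inequality, and one application of Cauchy--Schwarz. Three parts of the original argument disappear.
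\begin{enumerate}
\item \emph{Recovering $u$ in the trapping region.} There the field $Z$ controls only one partial derivative of the solution $u$. In \cite[Lemmas 2.6, 2.7, 3.3--3.5]{CSGS}, $u$ is recovered by a Poincar\'e--Friedrichs inequality and $\nabla u$ by a further energy inequality, and a zeroth-order error is then absorbed using the Poincar\'e constant. For $Y$, the zeroth-order term is strictly positive on the trapping region, and itself supplies the missing control.
\item \emph{Inequalities on an artificial boundary.} The field $Z$ grows at infinity. This is handled in \cite[Lemmas 2.3--2.5]{CSGS} by the Morawetz--Ludwig identity and by a sign property of the Dirichlet-to-Neumann map of a ball, which rests on facts about Bessel functions. Since $|Y|\le1$, we need only the radiation condition and Green's identity.
\item \emph{Regularity at the obstacle.} To integrate the Morawetz identity up to a Lipschitz boundary, \cite[Lemmas 2.2 and 3.1]{CSGS} use Ne\v{c}as' regularity theorem and a density theorem of Costabel and Dauge. We obtain the required inequality directly from the weak formulation, and the normal derivative of $u$ on the obstacle never appears.
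\end{enumerate}

\subsection{Statement of the main resolvent estimate}

\subsubsection{Geometric definitions}

Throughout, $\Oi\subset\R^d$, $d\ge2$, is a bounded Lipschitz open set with boundary $\Gamma$, and $\Oe:=\R^d\setminus\overline{\Oi}$ is connected. The unit normal $n$ points out of $\Oi$. We write $r:=|x|$, $B_R:=\{r<R\}$, $\Omega_R:=\Oe\cap B_R$, and $x=(\widetilde x,x_d)$ with $\widetilde x\in\R^{d-1}$.

\begin{definition}[{$(R_0,R_1)$ obstacle, \cite[Definition 1.4]{CSGS}}]\label{def:obs}
Let $0<R_0<R_1$. We call $\Oi$ an $(R_0,R_1)$ obstacle if, for some $\chi\in C^3[0,\infty)$,
\begin{enumerate}
\item[(i)] $\chi=0$ on $[0,R_0]$, $\;0<\chi<1$ on $(R_0,R_1)$, and $\chi=1$ on $[R_1,\infty)$;
\item[(ii)] $0\le r\chi'(r)<4$ for all $r>0$;
\item[(iii)] the field $Z(x):=(\chi(r)\widetilde x,\,x_d)$ satisfies $Z\cdot n\ge0$ almost everywhere on $\Gamma$.
\end{enumerate}
\end{definition}

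Thus $Z=x_de_d$ in $B_{R_0}$, where $e_d:=(0,\dots,0,1)$, and $Z=x$ outside $B_{R_1}$. An example is a pair of disjoint, axis-parallel cubes in $B_{R_0}$ with centres on $\{x_d=0\}$. We also write $\chi$ for the function $x\mapsto\chi(|x|)$.

\subsubsection{Resolvent estimates}

Let $k>0$, and let $f\in L^2(\Oe)$ have bounded support. By the \emph{outgoing solution} we mean the function $u$, in $H^1(\Omega_s)$ for every large $s$, that satisfies
\begin{equation}\label{eq:bvp}
\Delta u+k^2u=-f\ \text{ in }\Oe,\qquad u=0\ \text{ on }\Gamma,\qquad
\partial_ru-\ri ku=o\big(r^{-(d-1)/2}\big),
\end{equation}
the last condition holding as $r\to\infty$, uniformly in $x/r$. Define
\[
w:=\chi+k^{-2},\qquad \cE(u):=|\partial_du|^2+w\big(|\nabla u|^2+k^2|u|^2\big).
\]
We write $A\lesssim B$ if $A\le CB$ with $C$ independent of $k$ and $f$.

\begin{theorem}[Resolvent estimates]\label{thm:main}
Let $\Oi$ be an $(R_0,R_1)$ obstacle, with $\chi$ any function as in Definition \ref{def:obs}. Fix $k_0>0$, and fix $R$ with $\overline{\Oi}\subset B_R$. For all $k\ge k_0$ and all $f\in L^2(\Oe)$ supported in $B_R$, the outgoing solution satisfies
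\begin{equation}\label{eq:main}
\int_{\Omega_R}\cE(u)\rd x\ \lesssim\ \int_{\Oe}\frac{|f|^2}{w}\rd x .
\end{equation}
\end{theorem}

To compare with \cite{CSGS}, let $\|u\|^2_{H^1_k(\Omega_R;\chi)}:=\int_{\Omega_R}(|\nabla u|^2+k^2|u|^2)\chi\rd x$, and let $\|u\|^2_{H^1_k(\Omega_R)}$ be the same integral without $\chi$. Since $w\ge k^{-2}$, \eqref{eq:main} gives
\begin{equation}\label{eq:csgs}
k^{-1}\|u\|_{H^1_k(\Omega_R)}+\|\partial_du\|_{L^2(\Omega_R)}+\|u\|_{H^1_k(\Omega_R;\chi)}\lesssim k\|f\|_{L^2(\Oe)} .
\end{equation}
Since $w\ge\chi$, the right-hand side may be replaced by $\|\chi^{-1/2}f\|_{L^2(\Oe)}$ when $f$ vanishes in $B_{R_0}$. For $d=2,3$, these two statements are \cite[Theorem 1.10]{CSGS}. The first term in \eqref{eq:csgs} is at least $\|u\|_{L^2(\Omega_R)}$, so Theorem \ref{thm:intro} follows as well.

\subsection{Discussion of related results}

\paragraph{The original proof.}
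The closest earlier work is \cite{CSGS}. We know of no other proof of its theorem, and it remains the reference for this estimate in the recent papers \cite{CS25,CS26}. We take two ideas from it, besides the field $Z$: the use of $r\chi'<4$ to control the cross term in \eqref{eq:DZpos}, and the subtraction of a multiple of $\chi$ from the divergence in the zeroth-order part of the multiplier. The field $x_de_d$ was used earlier for rough surfaces \cite{CM05} and for the stadium billiard \cite{BHW}.

\paragraph{Bounded multipliers.}
The quadratic expression \eqref{eq:Q} comes from Morawetz's identity \cite{Mo75}. Bounded radial multipliers, and the use of the sign of the Laplacian of their divergence to control $|u|^2$, are classical in problems without trapping; see Morawetz \cite{Mo68}, Lavine \cite{La73}, and Perthame and Vega \cite{PV}. For waveguides, Christiansen and Datchev \cite{CD} use bounded fields parallel to the axis, together with a weighted Poincar\'e inequality. What we add is the observation that normalising $Z$ by a function of $|Z|$ preserves its degenerate positivity and makes its divergence strictly superharmonic where it degenerates.

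\paragraph{Domain variations.}
It is well known that identities of Rellich--Pohozaev type arise from variations of the independent variable; see, e.g., \cite{Wa}. Ros-Oton and Serra \cite{RS} obtain a Pohozaev \emph{inequality} on star-shaped domains, under weak regularity assumptions, by testing with one-sided dilations of the solution. The proof of Lemma \ref{lem:mor} applies the same idea to a general flow.

\subsection{Outline of paper}

Section \ref{sec:prelim} contains the Morawetz inequality and two standard facts about outgoing solutions. In \S\ref{sec:proof} we establish the pointwise inequality and deduce Theorem \ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}

From now on $R$, $f$, and $u$ are as in Theorem \ref{thm:main}. We extend $u$ and $f$ by zero to $\R^d$, and integrals with no stated domain are over $\R^d$. Since $\Gamma$ is Lipschitz, the functions in $H^1(\Oe)$ with zero trace form $H^1_0(\Oe)$, and are exactly the restrictions of the functions in $H^1(\R^d)$ that vanish in $\Oi$ \cite[Chapter 3]{Mc}. Hence $u\in H^1_{\rm loc}(\R^d)$, and
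\begin{equation}\label{eq:weak}
\int\big(\nabla u\cdot\nabla\bar v-k^2u\bar v\big)\rd x=\int f\bar v\rd x
\end{equation}
for every compactly supported $v\in H^1(\R^d)$ that vanishes in $\Oi$.

\subsection{A Morawetz/Rellich-type inequality}

For a real vector field $X\in C^3$, with Jacobian matrix $DX$, and a real function $q\in C^2$, set
\begin{equation}\label{eq:Q}
\cQ_{X,q}(u):=2\Re\big(\nabla\bar u\cdot DX\,\nabla u\big)+q\big(k^2|u|^2-|\nabla u|^2\big)-\tfrac12\big[\Delta(\nabla\cdot X-q)\big]|u|^2 .
\end{equation}

\begin{lemma}[Morawetz-type inequality]\label{lem:mor}
If $X$ and $q$ have compact support and $X\cdot n\ge0$ almost everywhere on $\Gamma$, then
\begin{equation}\label{eq:mor}
\int\cQ_{X,q}(u)\rd x\le\Re\int f\,\big(2X\cdot\nabla\bar u+(\nabla\cdot X-q)\bar u\big)\rd x .
\end{equation}
\end{lemma}

\begin{proof}
Let $B$ be a ball containing $\overline{\Oi}\cup\supp X$, let $\varphi_t$ be the flow of $X$, and put $u_t:=u\circ\varphi_{-t}$. Then $u_t\in H^1(B)$, and $t\mapsto u_t$ is $C^1$ into $L^2(B)$ with $\partial_tu_t=-X\cdot\nabla u_t$. (For smooth $u$ this is the chain rule, and it extends to $H^1(B)$ by density.) By the divergence theorem,
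\begin{equation}\label{eq:gronwall}
\frac{\mathrm d}{\mathrm dt}\int_{\Oi}|u_t|^2\rd x
=\int_{\Oi}(\nabla\cdot X)|u_t|^2\rd x-\int_\Gamma(X\cdot n)|u_t|^2\rd s
\le\|\nabla\cdot X\|_\infty\int_{\Oi}|u_t|^2\rd x .
\end{equation}
As $u=0$ in $\Oi$, Gronwall's inequality gives $u_t=0$ in $\Oi$ for $t\ge0$. So we may take $v=u_t-u$ in \eqref{eq:weak}. With $\cA(v):=\int_B(|\nabla v|^2-k^2|v|^2)\rd x$, this yields, as $t\downarrow0$,
\[
\cA(u_t)-\cA(u)=2\Re\int f\,\overline{(u_t-u)}\rd x+\cA(u_t-u)
\ge-2t\,\Re\int f\,X\cdot\nabla\bar u\rd x+o(t),
\]
because $\cA(u_t-u)\ge-k^2\|u_t-u\|_{L^2(B)}^2=O(t^2)$. On the other hand, a change of variables gives
\[
\cA(u_t)=\int_B\big(|(D\varphi_t)^{-T}\nabla u|^2-k^2|u|^2\big)\det D\varphi_t\rd x,
\]
and $D\varphi_t=I+t\,DX+o(t)$ uniformly. Comparing the terms of order $t$, we find
\[
\int\Big(2\Re\big(\nabla\bar u\cdot DX\,\nabla u\big)+(\nabla\cdot X)\big(k^2|u|^2-|\nabla u|^2\big)\Big)\rd x
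\le2\Re\int f\,X\cdot\nabla\bar u\rd x .
\]
Finally, let $b:=\nabla\cdot X-q$. The real part of \eqref{eq:weak} with $v=bu$ is, after an integration by parts,
\[
\int\Big(b\big(|\nabla u|^2-k^2|u|^2\big)-\tfrac12(\Delta b)|u|^2\Big)\rd x=\Re\int fb\bar u\rd x .
\]
The sum of the last two displays is \eqref{eq:mor}.
\end{proof}

\subsection{Two standard facts about outgoing solutions}

\begin{lemma}[Radiated flux]\label{lem:flux}
$\displaystyle\lim_{r\to\infty}\int_{\partial B_r}\big(|\partial_ru|^2+k^2|u|^2\big)\rd s=-2k\,\Im\int f\bar u\rd x$.
\end{lemma}

\begin{proof}
The integrand on the left is $|\partial_ru-\ri ku|^2+2k\,\Im(\bar u\,\partial_ru)$. The integral of the first term tends to zero by \eqref{eq:bvp}. By Green's identity, $\Im\int_{\partial B_r}\bar u\,\partial_ru\rd s=-\Im\int f\bar u\rd x$ for $r>R$.
\end{proof}

As in \cite{CSGS}, bounded wavenumbers are covered by a well-known consequence of uniqueness, valid for every obstacle. We recall its proof for completeness. It uses two classical results \cite[Chapter 9]{Mc}. First, \eqref{eq:bvp} with $f=0$ has only the zero solution. Second, for compactly supported $g\in L^2(\R^d)$, the unique outgoing solution of $\Delta v+k^2v=-g$ in $\R^d$ is $\Phi_k*g\in H^2_{\rm loc}(\R^d)$, where $\Phi_k$ is the outgoing fundamental solution.

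\begin{lemma}[Bounded wavenumbers]\label{lem:bounded}
If $0<k_0\le k_1$, then $\|u\|_{H^1(\Omega_R)}\lesssim\|f\|_{L^2}$ for $k\in[k_0,k_1]$.
\end{lemma}

\begin{proof}
Testing \eqref{eq:weak} with $u$ times the square of a cut-off gives $\|u\|_{H^1(B_{2R})}\lesssim\|u\|_{L^2(B_{3R})}+\|f\|_{L^2}$. So, if the lemma fails, there are solutions $u_j$ with $\|u_j\|_{L^2(B_{3R})}=1$, $f_j\to0$ in $L^2$, and $k_j\to k>0$, that converge weakly in $H^1(B_{2R})$ and strongly in $L^2(B_{2R})$. Choose $\psi\in C_c^\infty(B_{2R})$ equal to $1$ on $B_R$. Then
\[
u_j=\psi u_j+\Phi_{k_j}*g_j,\qquad g_j:=2\nabla\psi\cdot\nabla u_j+u_j\Delta\psi,
\]
and $g_j$ has a weak limit $g$ in $L^2(B_{2R})$. Now $\Phi_{k_j}\to\Phi_k$ in $L^1_{\rm loc}$, and convolution with $\Phi_k$ is compact from $L^2(B_{2R})$ to $L^2(B_s)$ for each $s$. Hence $u_j$ converges in $L^2_{\rm loc}$ to a limit $u_\infty=\psi u_\infty+\Phi_k*g$. This limit solves \eqref{eq:bvp} with $f=0$ and has norm $1$ in $L^2(B_{3R})$, contradicting uniqueness.
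\end{proof}

\section{Proof of Theorem \ref{thm:main} on resolvent estimates}\label{sec:proof}

\subsection{The idea behind the proof}

For a field of the form $X=h(x_d)e_d$,
\[
\cQ_{X,0}(u)=2h'|\partial_du|^2-\tfrac12h'''|u|^2 .
\]
In $B_{R_0}$ the field $Z$ has this form with $h=x_d$, and the second term vanishes. The field $Y$ has this form with $h=x_d/\sqrt{L^2+x_d^2}$, and for large $L$ both coefficients are positive. It matters that we normalise with $|Z|$. A factor depending on $|x|$ would create products of $\partial_du$ with the other derivatives of $u$, and in $B_{R_0}$ these could not be absorbed.

So $Y$ controls $|\partial_du|^2$ and $\chi|\nabla u|^2$ everywhere, and $|u|^2$ near $\overline{B_{R_0}}$. The two remaining terms of $\cE(u)$ come from taking $q$ proportional to $\chi-\delta k^{-2}$. The term $\chi$ trades part of $\chi|\nabla u|^2$ for $k^2\chi|u|^2$, and the term $-\delta k^{-2}$ trades part of $|u|^2$ for $k^{-2}|\nabla u|^2$.

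\subsection{Lemmas \ref{lem:Y} and \ref{lem:pos}, their proofs, and the proof of Theorem \ref{thm:main}}

The function $\tau:=r\chi'(r)$ is continuous and compactly supported, with values in $[0,4)$. Hence $c:=1-\frac12\max\sqrt\tau$ lies in $(0,1]$. We fix
\[
L^2:=\frac{2+7R_1^2}{c},\qquad\rho:=\sqrt{L^2+|Z|^2},\qquad Y:=\frac Z\rho .
\]
Then $Y\in C^3$, $|Y|\le1$, and $Y\cdot n\ge0$ almost everywhere on $\Gamma$. Note also that $|Z|\le r$.

\begin{lemma}[The normalised field]\label{lem:Y}\leavevmode
\begin{enumerate}
\item[(a)] $\rho^3\,\xi\cdot DY\xi\ge\xi_d^2+\chi|\xi|^2$ for all $x,\xi\in\R^d$.
\item[(b)] $\Delta(\nabla\cdot Y)<0$ on $\overline{B_{R_0}}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Differentiating $Z/\rho$ gives
\begin{equation}\label{eq:DY}
\rho^3\,\xi\cdot DY\xi=\rho^2\,\xi\cdot DZ\xi-(Z\cdot\xi)(Z\cdot DZ\xi).
\end{equation}
For $r>R_1$ we have $Z=x$, so this is at least $L^2|\xi|^2\ge2|\xi|^2$, as required. For $0<r\le R_1$ (the origin follows by continuity), put
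\[
p:=\widetilde x\cdot\widetilde\xi/r,\qquad N:=\big(\xi_d^2+\chi|\widetilde\xi|^2+\tau p^2\big)^{1/2}.
\]
Then
\[
DZ\xi=(\chi\widetilde\xi,\,\xi_d)+\tau\Big(p+\frac{x_d}r\,\xi_d\Big)\Big(\frac{\widetilde x}r,\,0\Big),
\]
and so
\begin{equation}\label{eq:DZpos}
\xi\cdot DZ\xi=N^2+\frac{x_d}r\,\tau p\,\xi_d\ge N^2-\frac{\sqrt\tau}2\big(\tau p^2+\xi_d^2\big)\ge cN^2 .
\end{equation}
Moreover $|DZ\xi|\le N+\tau|p|+\tau|\xi_d|\le7N$, and $|Z\cdot\xi|=|x\cdot(\chi\widetilde\xi,\xi_d)|\le R_1N$. Therefore \eqref{eq:DY} is at least
\[
(cL^2-7R_1^2)N^2=2N^2\ge\xi_d^2+\chi|\xi|^2 .
\]

(b) In $B_{R_0}$ we have $\nabla\cdot Y=L^2(L^2+x_d^2)^{-3/2}$. Thus
$\Delta(\nabla\cdot Y)=-3L^2(L^2-4x_d^2)\rho^{-7}$
there and, by continuity, on the closure. This is negative because $L>2R_0$.
\end{proof}

\begin{lemma}[Pointwise positivity]\label{lem:pos}
There exist $\delta\in(0,\frac12]$ and $k_1\ge1$, depending only on $\chi$ and $d$, such that, with $q:=(\chi-\delta k^{-2})\rho^{-3}$,
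\[
\cQ_{Y,q}(u)\ge\delta\rho^{-3}\,\cE(u)\qquad\text{almost everywhere in $\R^d$, for all }k\ge k_1 .
\]
\end{lemma}

\begin{proof}
The functions
\[
W:=-\tfrac12\rho^3\Delta\big(\nabla\cdot Y-\chi\rho^{-3}\big),\qquad V:=\tfrac12\rho^3\Delta(\rho^{-3})
\]
are continuous and independent of $k$. They are bounded: for $r>R_1$ we have $\chi=1$, $\rho=\sqrt{L^2+r^2}$, and $Y=x/\rho$, so the third derivatives of $Y$ are $O(r^{-3})$ and $\Delta(\rho^{-3})=O(r^{-5})$.

By Lemma \ref{lem:Y}(b), $W>0$ on $\overline{B_{R_0}}$. So there is a $\delta\in(0,\frac12]$ with $W\ge3\delta$ on a slightly larger ball, outside which $\chi$ has a positive lower bound. Hence, for some $C_0>0$,
\[
W\ge3\delta-C_0\chi\qquad\text{on }\R^d .
\]
Applying Lemma \ref{lem:Y}(a) to the real and imaginary parts of $\nabla u$, we obtain from \eqref{eq:Q} that
\[
\rho^3\cQ_{Y,q}(u)\ge2|\partial_du|^2+\big(\chi+\delta k^{-2}\big)|\nabla u|^2+\big(k^2\chi-\delta+W-\delta k^{-2}V\big)|u|^2 .
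\]
The coefficient of $|\nabla u|^2$ is at least $\delta w$. If $k^2\ge k_1^2:=\max(1,2C_0,\|V\|_\infty)$, the coefficient of $|u|^2$ is at least $\frac12k^2\chi+\delta\ge\delta k^2w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $k_0\le k\le k_1$ the weight $w$ lies between two positive constants, so \eqref{eq:main} follows from Lemma \ref{lem:bounded}. Let $k\ge k_1$, take $q$ from Lemma \ref{lem:pos}, and put $b:=\nabla\cdot Y-q$.

Fix a smooth non-increasing function $\theta$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $T>\max(R,R_1)$ let $\theta_T(r):=\theta(r/T)$. Since $Y=x/\rho$ wherever $\theta_T'\ne0$, the product rule gives
\begin{equation}\label{eq:cutoff}
\theta_T\,\cQ_{Y,q}(u)=\cQ_{\theta_TY,\,\theta_Tq}(u)+2|\theta_T'|\,\frac r\rho\,|\partial_ru|^2+m_T|u|^2,
\end{equation}
where $2m_T:=\Delta(\theta_T'\,r/\rho)+2\nabla\theta_T\cdot\nabla b+b\,\Delta\theta_T$. The function $m_T$ is supported in $T\le r\le2T$. It is $O(T^{-3})$, because $b=O(r^{-1})$ and $\nabla b=O(r^{-2})$.

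Integrate \eqref{eq:cutoff} over $\R^d$ and let $T\to\infty$, with $k$ and $f$ fixed. By Lemma \ref{lem:pos}, the integral of the left-hand side is at least $\delta(L^2+R^2)^{-3/2}\int_{\Omega_R}\cE(u)\rd x$. On the right, the first term is estimated by Lemma \ref{lem:mor}, with $\theta_T=1$ near $\supp f$. By Lemma \ref{lem:flux} and $\int_0^\infty|\theta_T'|\rd r=1$, the second contributes at most $4k|\int f\bar u\rd x|+o(1)$, and the third contributes $O(T^{-2})$. Thus
\begin{equation}\label{eq:final}
\frac{\delta}{(L^2+R^2)^{3/2}}\int_{\Omega_R}\cE(u)\rd x\le\int_{\Omega_R}|f|\,\Big(2|\nabla u|+\big(|b|+4k\big)|u|\Big)\rd x .
\end{equation}
Since $b$ is bounded uniformly in $k\ge1$, the Cauchy--Schwarz inequality shows that the right-hand side is
\[
\lesssim\Big(\int_{\Oe}\frac{|f|^2}w\rd x\Big)^{1/2}\Big(\int_{\Omega_R}\cE(u)\rd x\Big)^{1/2}.
\]
The last factor is finite, and \eqref{eq:main} follows.
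\end{proof}

\begin{remark}[The constant]
For $k\ge k_1$ the constant in \eqref{eq:main} depends only on $\chi$, $d$, and $R$, and can be read off from \eqref{eq:final}. It grows faster with $R$ than the explicit constant in \cite[Lemma 3.5]{CSGS}. The dependence on $R$ is not part of the statement of \cite[Theorem 1.10]{CSGS}, and we have not tried to optimise it.
\end{remark}

\begin{remark}[Obstacles that are not Lipschitz]
Let $K\subset B_R$ be any compact set whose complement $\Oe$ is connected and is mapped into itself by the forward flow of $Z$. An example is the pair of screens $\{\pm1\}\times[-1,1]$, with $R_0\ge\sqrt2$. Interpret the boundary condition as $\psi u\in H^1_0(\Oe)$ for all $\psi\in C_c^\infty(\R^d)$. Then \eqref{eq:main} still holds.

Indeed, Lemma \ref{lem:mor} is applied only to non-negative multiples of $Z$. For these, $\varphi_t(\Oe)\subset\Oe$ when $t\ge0$, so composition with $\varphi_{-t}$ preserves $C^1_c(\Oe)$ and hence $H^1_0(\Oe)$. This replaces \eqref{eq:gronwall}. Lemma \ref{lem:bounded} remains valid because $H^1_0(\Oe)$ is weakly closed and uniqueness holds for every such $K$ (see \cite[\S1]{CS26}). Nothing else in the proof involves the boundary.
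\end{remark}

\end{document}
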